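# ROTATING CHARGED BLACK HOLES IN HETEROTIC STRING THEORY TO ALL ORDERS IN α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how the $O(d)\times O(d+p)$ solution generating transformation acts on rotating heterotic black holes to all orders in $\alpha'$. The magnetic and axionic dipole moments turn out to be fixed by the thermodynamic variables, through relations which receive no corrections beyond first order. This gives the gyromagnetic ratio of the Kerr–Sen black hole exactly at string tree level.

## 1. Introduction

Tree level heterotic string theory acquires an $O(d)\times O(d+p)$ symmetry when the fields are independent of $d$ coordinates [1,2]. Applied to the Kerr metric, it produces a rotating charged black hole with gyromagnetic ratio $g=2$ [1,3]. More charges and more dimensions can be treated in the same way [4]. The symmetry holds to all orders in $\alpha'$ [1,5], but its action on the fields is known only at the lowest orders. It is therefore natural to ask what can be said about the corrected black holes without knowing the corrected transformation.

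Part of the answer is known. The thermodynamics of static charged black holes was related to that of neutral ones in ref. [6]. Chen, Maldacena and Witten [7] argued, from the thermal winding mode, that the heterotic relation contains a shift of order $\alpha'$. Chen, Murthy and Turiaci [8] extended this relation to rotating solutions. The dipole moments have required explicit solutions. The Kerr–Sen solution was corrected to first order in $\alpha'$ in ref. [9], and this was recently completed at arbitrary spin by Hu, Pang and Saskowski [10]. The neutral solution is known to second order as a series in the spin [11], and its first order axion dipole was given in closed form in ref. [12].

In this paper I shall obtain the dipole moments to all orders. Consider a stationary, electrically charged black hole in $4\le D\le 9$ dimensions, with mass $M$, charge $Q$, electric potential $U$, surface gravity $\kappa=2\pi T$, entropy $S$, angular momenta $J_i$ and angular velocities $\Omega_i$. Define

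$$N=TS+\Omega_iJ_i+UQ,\qquad \epsilon=2U^2+\tfrac{\alpha'}{2}(\kappa^2-\Omega^2),\qquad \Omega^2=\sum_i\Omega_i^2 .$$

I shall show that its magnetic moments $\mu_i$ and axionic dipole moments $P_i$ are

$$\mu_i=2UJ_i+\tfrac{\alpha'}{2}\,\Omega_iQ,\qquad P_i=\epsilon J_i+\alpha'\Omega_iN ,\tag{1.1}$$

and that in four dimensions

$$g\equiv\frac{2M\mu}{QJ}=\frac{M}{N}(1+\epsilon)+\alpha'\frac{M\Omega}{J}.\tag{1.2}$$

Every quantity here is the fully corrected one, and no higher order terms have been omitted. The two derivative relation $\mu=2UJ$ was noticed for a family of dilaton black holes in ref. [13].

The idea is the following. The symmetry turns each Killing vector into a solution of the corrected Maxwell equation, generalizing Wald's construction [14]. These solutions are not known explicitly, but their electric potentials are fixed by the Bianchi identity for $H$, which is exact. Green's identity between pairs of them then gives eqs. (1.1) and (1.2). The use of moment maps at the horizon follows refs. [15].

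The paper is organised as follows. Sect. 2 states the properties of the effective action that will be used. In sect. 3 I find two vectors, built from horizon data, which transform linearly to all orders. Sect. 4 derives the relations above. In sect. 5 I construct the general electrically charged solution from a neutral one, show that its horizon is regular, and find its charges and dipole moments. The thermodynamic formulae of that section are a map of the kind proposed in refs. [7,8], and for them I claim only the derivation. Sect. 6 contains the four dimensional results and checks at first and second order. A reader interested only in eq. (1.1) may skip sect. 5.

## 2. The Effective Action and its Symmetry

We keep $p=16$ abelian gauge fields $A^I$ and take the remaining $d=10-D$ directions $z^m$ to be flat at infinity. With Newton's constant set to one, the action is

$$\frac1{16\pi}\int\sqrt{-G}\,e^{-\Phi}\Big[R+(\partial\Phi)^2-\tfrac1{12}H^2-F^I_{\mu\nu}F^{I\mu\nu}+O(\alpha')\Big].\tag{2.1}$$

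The gauge field of ref. [1] is $2\sqrt2$ times ours. All statements below concern formal power series in $\alpha'$. We take two known properties of the theory as given.

**(i) Locality and the Bianchi identity** [16]. The term of order $\alpha'^n$ in the Lagrangian is $e^{-\Phi}$ times a local scalar with $2n+2$ derivatives, built from the curvature, $\partial\Phi$, $F$ and $H$. Writing $\mathcal F=(F^I,R^{ab})$, we have

$$dH=-\tfrac12\langle\mathcal F\wedge\mathcal F\rangle,\qquad \langle X,Y\rangle=4X^IY^I-\tfrac{\alpha'}2X^{ab}Y_{ab}.\tag{2.2}$$

Adding torsion to the Lorentz connection only redefines $H$ by a local covariant term.

**(ii) The $O(d)\times O(d+p)$ symmetry** [1,2,5]. Reduce the theory along $d$ commuting spacelike Killing vectors. The reduced theory is $O(d)\times O(d+p)$ invariant to all orders.

- At leading order the symmetry fixes the reduced metric, dilaton and three form. It rotates $d$ right moving gauge fields $A_R$ and $d+p$ left moving gauge fields $A_L$, the latter including the $A^I$ [17].
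- The corrections to this rule are local, covariant, gauge invariant expressions in the reduced fields, with two derivatives for each power of $\alpha'$. This is the usual effective field theory form of the symmetry; see refs. [18] for the first order.
- The subgroup $O(p)$ acts linearly. A product of a $D$ dimensional solution with flat space is fixed by any rotation not involving its excited gauge fields, since its string field contains none of the rotated oscillators.

The corrections may contain inverse powers of the norms of the Killing vectors. We shall therefore never apply (ii) to $\partial_t$ or to a rotation, but only to vectors which are spacelike everywhere.

By a black hole we shall mean a solution with the following properties.

- It is invariant under $\partial_t$, $\partial_m$ and rotations $\eta_i=\partial/\partial\phi_i$ in orthogonal planes, and carries no magnetic charge.
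- It is smooth up to and including a bifurcation surface $\mathcal B$, on which $\xi=\partial_t+\Omega_i\eta_i+v^m\partial_m$ vanishes, with $\kappa>0$.
- The reduced spacetime is $\mathbb R^2\times S^{D-2}$, with the symmetries acting as in Kruskal coordinates for Kerr or Myers–Perry. In particular each $\eta_i$ vanishes on an axis joining $\mathcal B$ to infinity.

Let $\omega$ be the area of the unit $S^{D-2}$, and set $\mathcal G=r^{3-D}/((D-3)\omega)$ and $\mathcal D=r^{1-D}/\omega$. At large $r$ the reduced fields obey the linearized two derivative equations, and we define the asymptotic data by

$$\begin{aligned}
&G_{tt}\simeq-1+16\pi N\mathcal G,\qquad G_{jk}\simeq(1+16\pi f\mathcal G)\delta_{jk},\qquad G_{tj}dx^j\simeq-8\pi\mathcal D J_i\eta_i^\flat,\\
&A\simeq-4\pi Q\,\mathcal G\,dt+4\pi\mathcal D\mu_i\eta_i^\flat,\qquad H\simeq-8\pi P_i\,d(\mathcal D\eta_i^\flat)\wedge dt,\\
&\Phi\simeq8\pi[(D-3)f-N]\mathcal G .
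\end{aligned}\tag{2.3}$$

Here $\eta_i^\flat\simeq\rho_i^2d\phi_i$ is the one form dual to $\eta_i$, and $\rho_i$ is the radius in the $i$-th plane. The remainders decay faster than the terms shown, and each derivative gains a factor $1/r$. Passing to the Einstein metric gives the mass $M=N+f$.

The constant $f$ is the free energy. By (i), the dilaton equation says that the Lagrangian is the divergence of a smooth invariant vector. The Euclidean action $I$ then gets no contribution from $\mathcal B$, and at infinity only the two derivative terms survive. The boundary term contains $K-K_0\simeq8\pi[(D-2)f-N]\mathcal G'$, so

$$TI=\frac1{8\pi}\oint\big[\partial_r\Phi-(K-K_0)\big]=f .$$

Hence $N=M-f=TS+\Omega_iJ_i+UQ$, as in the introduction.

## 3. Horizon Analysis

For a Killing vector $k$, define $\sigma_k=(\sigma^I_k,-\nabla^ak^b)$, where $d\sigma^I_k=-i_kF^I$ and $\sigma_k^I\to0$ at infinity. Then $i_k\mathcal F=-\nabla\sigma_k$. Eq. (2.2) gives $d\,i_kH=-d\langle\sigma_k,\mathcal F\rangle$, so the two form

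$$Y_k=i_kH+\langle\sigma_k,\mathcal F\rangle\tag{3.1}$$

is closed. It is also smooth and gauge invariant. Let

$$U^I=\int_\infty^{\mathcal B}i_\xi F^I,\qquad y(k)=\int_\infty^{\mathcal B}i_\xi Y_k .\tag{3.2}$$

The integrands are closed, vanish on $\mathcal B$, and are $O(r^{-2})$ at infinity. The integrals are therefore independent of the path.

Two values of $y$ can be found exactly. First take $k=\xi$, for which $i_\xi Y_\xi=-\frac12d\langle\sigma_\xi,\sigma_\xi\rangle$. On $\mathcal B$ we have $\sigma^I_\xi=-U^I$ and $\nabla_a\xi_b\nabla^a\xi^b=-2\kappa^2$. At infinity the corresponding values are $0$ and $2\Omega^2$. Thus

$$y(\xi)=-2U^IU^I-\tfrac{\alpha'}2(\kappa^2+\Omega^2).\tag{3.3}$$

Next take $k=\eta_i$ and integrate along its axis. There $i_{\eta_i}H$, $\sigma^I_{\eta_i}$ and $\nabla\sigma_{\eta_i}$ all vanish, so the integrand is $-d\langle\sigma_{\eta_i},\sigma_\xi\rangle$. On $\mathcal B$, $\nabla\eta_i$ is a rotation and $\nabla\xi$ is a boost in an orthogonal plane, so the pairing is zero. At infinity it is $-\alpha'\Omega_i$. Thus

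$$y(\eta_i)=-\alpha'\Omega_i .\tag{3.4}$$

Let $A$ run over $(t,z^m)$, with $\xi^A=(1,v^m)$ and $y_A=y(\partial_A)$. Since $y$ is linear,

$$\xi^Ay_A=y(\xi)-\Omega_iy(\eta_i)=-2U^IU^I-\tfrac{\alpha'}2(\kappa^2-\Omega^2).\tag{3.5}$$

We now define vectors in Minkowski spaces of dimension $1+d+p$ and $1+d$:

$$w_L=\kappa^{-1}\big(\xi^A+y^A,\ 2\sqrt2\,U^I\big),\qquad w_R=\kappa^{-1}\big(\xi^A-y^A\big).\tag{3.6}$$

To interpret them, let $\theta^m=dz^m+\dots$ be the Kaluza–Klein connection forms. The reduced field strengths are $(d\theta^m\pm Y_m)/2\sqrt2$ and $F^I$, with the upper sign for left movers. This holds up to terms $d(E\theta^n)$, with $E$ a smooth scalar vanishing at infinity. Such terms do not contribute to $\int_\infty^{\mathcal B}i_\xi(\cdot)$, while $d\theta^m$ contributes $v^m$.

If $U_L$ and $U_R$ are the potentials of $A_L$ and $A_R$, we therefore have

$$\kappa\,w_{L,R}=\big(1\pm\epsilon,\ 2\sqrt2\,U_{L,R}\big),\qquad \epsilon\equiv-y_t .$$

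Eq. (3.5) then becomes

$$\epsilon=2(U_L^2-U_R^2)+\tfrac{\alpha'}2(\kappa^2-\Omega^2).\tag{3.7}$$

For a static neutral solution $w_{L,R}=(\kappa^{-1}\pm\alpha'\kappa/2,\,0)$. These are, in units of $1/\alpha'$, the momenta of the thermal winding mode used in ref. [7]. Here they have come from the Bianchi identity alone.

Let us see how $w_L$ and $w_R$ transform. Under a Lorentz boost of $(t,z^m)$, the vector field $\xi/\kappa$ and the forms $Y_k$ are unchanged. So $w_L$ and $w_R$ transform as vectors, and $\Omega_i/\kappa$ is invariant.

Now apply a transformation of type (ii), assuming that the $z^m$ directions are spacelike everywhere, including on $\mathcal B$. The corrections are local expressions in smooth invariant fields. The new solution is therefore smooth on the same reduced manifold, with the same Killing vector $\xi$ vanishing on the same $\mathcal B$. Since $\pm\kappa$ are the eigenvalues of the linearization of $\xi$ there, $\kappa$ and $\Omega_i$ are unchanged.

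The gauge fields are rotated, and also shifted by a local gauge invariant one form $X=O(r^{1-D})$. This shift changes a potential by the values of $i_\xi X$ at the endpoints, and both vanish. Hence $U_L$ and $U_R$ rotate exactly, and $\epsilon$ is unchanged by eq. (3.7).

Thus both operations preserve the regularity of the horizon, and act linearly on $w_L$ and $w_R$ to all orders in $\alpha'$.

## 4. Magnetic and Axionic Dipole Moments

In this section the black hole is any solution for $G$, $H$, $\Phi$ and $A^I$ in $D$ dimensions. It need not come from a neutral one. We only require that one of the sixteen gauge fields is unexcited, and we call its linear fluctuation $\mathcal A$. Since the action is even in $\mathcal A$, this fluctuation obeys a decoupled equation,

$$\nabla_\mu\big[e^{-\Phi}\big((d\mathcal A)^{\mu\nu}-H^{\mu\nu\rho}\mathcal A_\rho\big)\big]+O(\alpha')=0.\tag{4.1}$$

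The full equation comes from a local quadratic action. Any two solutions therefore define a conserved local current [19],

$$W^\mu=e^{-\Phi}\Big[(d\mathcal A_1)^{\mu\nu}\mathcal A_{2\nu}-\big((d\mathcal A_2)^{\mu\nu}-H^{\mu\nu\rho}\mathcal A_{2\rho}\big)\mathcal A_{1\nu}\Big]+O(\alpha').\tag{4.2}$$

Suppose that both potentials are invariant and smooth at $\mathcal B$. Then $i_\xi{*W}$ is a closed form which vanishes on $\mathcal B$, and Stokes' theorem gives

$$\oint_\infty W^r=0 .\tag{4.3}$$

A smooth invariant potential exists for any smooth invariant field strength without magnetic flux. One constructs it by contracting the Kruskal plane radially, an operation which commutes with the symmetries. In this gauge $\mathcal A_t$ tends at infinity to the potential $u=\int_\infty^{\mathcal B}i_\xi d\mathcal A$.

We now produce solutions of eq. (4.1). An infinitesimal $O(p)$ rotation shows that each background field $A^I$ is one.

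To get more, let $\eta$ be $\partial_t$ or one of the $\eta_i$. Take the product of the black hole with a line $z$, and reduce along $\partial_z+s\eta$. To first order in $s$ this is a fluctuation of the reduced theory with $d\theta=s\,d\eta^\flat$ and $Y=sY_\eta$. Apply the rotation which exchanges the left moving $z$ direction with the unexcited gauge direction. By (ii) it fixes the background, and so it gives a solution of the full equation (4.1) with

$$d\mathcal A_\eta=d\eta^\flat+Y_\eta+dX_\eta .\tag{4.4}$$

The unknown local one form $X_\eta$ contains at least two derivatives and vanishes in flat space. It is therefore $O(r^{1-D})$ for $\eta=\partial_t$ and $O(r^{2-D})$ for $\eta=\eta_i$. It affects neither the potential nor the asymptotic terms that we need.

Since $i_\xi d\eta^\flat=-d(\xi\cdot\eta)$, the potential of $\mathcal A_\eta$ is $(\xi\cdot\eta)_\infty+y(\eta)$. For $\eta_i$ we evaluate this along the axis and use eq. (3.4). Reading the charge $q$ and the magnetic moments from eq. (2.3), we find:

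| solution | potential $u$ | charge $q$ | magnetic moments |
|---|---|---|---|
| $A^I$ | $U^I$ | $Q^I$ | $\mu^I_i$ |
| $\mathcal A_{\partial_t}$ | $-(1+\epsilon)$ | $-4N$ | $-2(J_i+P_i)$ |

The solution $\mathcal A_{\eta_i}=\eta_i^\flat+u\,dt+O(r^{3-D})$ describes a uniform magnetic field, and has $u=-\alpha'\Omega_i$.

It remains to evaluate eq. (4.3). In the pairs we use, at most one potential grows, and it grows linearly. The $\alpha'$ terms in $W$ contain at least three derivatives, so they vanish for constant and linear potentials in flat space. Every other contribution to them has an extra factor of order $r^{3-D}$. These terms are thus $O(r^{1-D})$ and carry no flux.

For two solutions from the table, $\oint(d\mathcal A)^{rt}=-4\pi q$, and eq. (4.3) gives

$$q_1u_2=q_2u_1.\tag{4.5}$$

Now take $\mathcal A_1$ from the table, with data $(u_1,q_1,\mu_{1i})$, and $\mathcal A_2=\mathcal A_{\eta_i}$. The term $i_\eta H$ in eq. (4.4) cancels against the $H$ term in eq. (4.2), leaving

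$$(d\mathcal A_2)^{\mu\nu}-H^{\mu\nu\rho}\mathcal A_{2\rho}=2\nabla^\mu\eta_i^\nu+o(r^{2-D}).$$

Hence

$$W^r=u_2(d\mathcal A_1)^{rt}-2u_1\nabla^r\eta_i^t+\big[(d\mathcal A_1)^{rj}\eta_{ij}-2(\partial^r\eta_i^j)\mathcal A_{1j}\big]+o(r^{2-D}).$$

From eq. (2.3), with no sum on $i$,

$$2\nabla^r\eta_i^t\simeq-\rho_i^2\,\partial_r\big(G_{t\phi_i}/\rho_i^2\big)=8\pi J_i\,\rho_i^2\mathcal D' ,$$

and the square bracket is $\rho_i^2\,\partial_r(\mathcal A_{1\phi_i}/\rho_i^2)=4\pi\mu_{1i}\,\rho_i^2\mathcal D'$. The average of $\rho_i^2$ over the sphere is $2r^2/(D-1)$, so $\oint\rho_i^2\mathcal D'=-2$. Eq. (4.3) becomes

$$4\pi\alpha'\Omega_iq_1+16\pi u_1J_i-8\pi\mu_{1i}=0.\tag{4.6}$$

Inserting the two rows of the table in eqs. (4.6) and (4.5), we get

$$\mu^I_i=2U^IJ_i+\tfrac{\alpha'}2\Omega_iQ^I,\qquad P_i=\epsilon J_i+\alpha'\Omega_iN,\qquad Q^I=\frac{4NU^I}{1+\epsilon}.\tag{4.7}$$

The first two relations are eq. (1.1). The first and the third together give eq. (1.2).

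## 5. Charged Black Holes from Neutral Ones

We now start from a neutral black hole which reduces to Kerr or Myers–Perry at $\alpha'=0$. Its data carry a subscript $0$, and $\epsilon_0=\frac{\alpha'}2(\kappa_0^2-\Omega_0^2)$. As in refs. [6,20], we avoid dualizing time by performing four operations:

1. a boost in the $(t,z)$ plane with rapidity $\delta_1$;
2. the reflection of the left moving $z$ direction;
3. a second boost, with rapidity $\delta_2$;
4. an arbitrary $O(d)\times O(d+p)$ rotation.

Let $\gamma=1+G_{tt}\ge0$ for the neutral solution. At leading order the squared norm of $\partial_z$ is $1+\gamma\sinh^2\delta_1$ at the second step, and $(1+\gamma\sinh^2\delta_2)/(1+\gamma\sinh^2\delta_1)$ at the fourth. Both are positive everywhere. By sect. 3 the result is a black hole with a regular horizon to all orders.

The sequence takes the unit timelike vector $e=(1,0)$ of the left and right moving spaces to

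$$e_{L,R}=(c_{L,R},\ s_{L,R}\,n_{L,R}).$$

Here $c=\cosh\alpha$ and $s=\sinh\alpha$, with $\alpha_{L,R}=\delta_2\mp\delta_1$, and $n_{L,R}$ are arbitrary unit vectors.

To follow the asymptotic data, let $h$ and $b$ be the linearized metric and two form, and form the array $(h+b,\ 2\sqrt2A^I)$ as in ref. [1]. Its first index is right moving and its second is left moving. The components along $(t,z^m,I)$ define a monopole tensor $16\pi\mathcal G\,\mathcal N^{A\bar B}$. The components with one index along $x^j$ define dipole vectors $8\pi\mathcal D\,\eta^\flat_i\,j_{L,R\,i}$. By eq. (2.3),

$$\mathcal N^{00}=N,\qquad \mathcal N^{0\bar m}=\frac{Q_L^{\bar m}}{\sqrt2},\qquad \mathcal N^{m0}=\frac{Q_R^m}{\sqrt2},\qquad j_{L,R}=\big(J\pm P,\ \sqrt2\,\mu_{L,R}\big).$$

These are tensors under boosts. They also rotate linearly under (ii), with $f$ fixed. Indeed, a nonlinear term in the leading rule multiplies a monopole or dipole by a decaying field, and the $\alpha'$ terms are $O(r^{1-D})$.

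Eq. (4.7) fixes $P_0$ for the neutral solution. The transformed solution therefore has

$$\mathcal N=N_0\,e_R\otimes e_L,\qquad w_{L,R}=\frac{1\pm\epsilon_0}{\kappa_0}\,e_{L,R},\qquad j_{L,R}=\big[(1\pm\epsilon_0)J_0\pm\alpha'\Omega_0N_0\big]e_{L,R},$$

where the index $i$ is suppressed. Define $\lambda=\frac12[(1+\epsilon_0)c_L+(1-\epsilon_0)c_R]$. Taking components, and omitting the unit vectors $n_{L,R}$, we get

$$\begin{aligned}
&\kappa=\kappa_0/\lambda,\qquad \Omega=\Omega_0/\lambda,\qquad U_{L,R}=\frac{(1\pm\epsilon_0)s_{L,R}}{2\sqrt2\,\lambda},\\
&M=f+N_0c_Lc_R,\qquad Q_{L,R}=\sqrt2\,N_0\,s_{L,R}\,c_{R,L},\\
&J=\lambda J_0+\tfrac{\alpha'}2\Omega_0N_0(c_L-c_R),\\
&\mu_{L,R}=\tfrac1{\sqrt2}\,s_{L,R}\big[(1\pm\epsilon_0)J_0\pm\alpha'\Omega_0N_0\big],\\
&S=\lambda S_0-\pi\alpha'\kappa_0N_0(c_L-c_R).
\end{aligned}\tag{5.1}$$

The last line follows from $TS=N-\Omega_iJ_i-UQ$. Thus all these quantities are determined by the free energy $f(T_0,\Omega_0)$ of the neutral solution.

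Using $\lambda-\frac12(1+\epsilon_0)(c_L-c_R)=c_R$ and $\lambda+\frac12(1-\epsilon_0)(c_L-c_R)=c_L$, we can eliminate the neutral solution:

$$\mu_{L,R}=2U_{L,R}J\pm\tfrac{\alpha'}2\Omega\,Q_{L,R},\qquad P=\epsilon J+\alpha'\Omega N,\qquad Q_{L,R}=\frac{4NU_{L,R}}{1\pm\epsilon}.\tag{5.2}$$

This extends eq. (4.7) to all $2d+p$ electric charges. The anomalous term has the opposite sign for right moving charges.

The first law provides an independent test. The free energy of the charged family is $f(\lambda T,\lambda\Omega)$, where

$$\frac2\lambda=\sqrt{(1+\epsilon)^2-8U_L^2}+\sqrt{(1-\epsilon)^2-8U_R^2}$$

and $\epsilon$ is given by eq. (3.7). At fixed $T$ and $U_{L,R}$ this gives $\partial\lambda/\partial\Omega=\frac{\alpha'}2\lambda^2\Omega(c_L-c_R)$. Hence

$$-\frac{\partial}{\partial\Omega}f(\lambda T,\lambda\Omega)=\lambda J_0+\frac{N_0}\lambda\frac{\partial\lambda}{\partial\Omega}=\lambda J_0+\tfrac{\alpha'}2\Omega_0N_0(c_L-c_R).$$

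The angular momentum read from the metric is $\frac12J_0(c_L+c_R)+\frac12P_0(c_L-c_R)$. The two agree precisely when $P_0$ has the value found in sect. 4.

## 6. Black Holes in Four Dimensions

For $D=4$ and $\alpha_R=0$, eq. (5.1) describes the Kerr–Sen black hole. At $\alpha'=0$ we have $f=N_0=m/2$ and $J_0=ma$, and we recover the values of $M$, $Q$, $J$ and $\mu$ in ref. [1].

**First order.** The only change in the thermodynamics of Kerr is that $S_0$ increases by $\pi\alpha'/2$ [10,11]. With $r_+=m+\sqrt{m^2-a^2}$ and $\zeta=a/r_+$,

$$\kappa_0=\frac{1-\zeta^2}{4m},\qquad\Omega_0=\frac\zeta{2m},\qquad N_0=\frac m2+\frac{\alpha'\kappa_0}4 .$$

Eqs. (3.7) and (4.7) then give

$$\epsilon_0=\alpha'\,\frac{1-6\zeta^2+\zeta^4}{32m^2},\qquad P_0=\alpha'\,\frac{\zeta(5-2\zeta^2+\zeta^4)}{16(1+\zeta^2)} .$$

The second expression is the dipole in eq. (3.2) of ref. [10], obtained there by solving the axion equation. Substitution in eq. (5.1) reproduces the corrections to $M$, $Q$, $J$, $T$, $\Omega$, $U$ and $S$ in eqs. (3.4), (3.6) and (3.8) of that paper. Their charge and potential are $Q/2$ and $2U$, and their couplings $c_2$ and $c_1$ correspond to left and right moving charge. The gyromagnetic ratio is

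$$g=2+\frac{\alpha'}{4r_+^2}\Big(1-\frac{Q^2}{2M^2}\Big)+O(\alpha'^2).\tag{6.1}$$

**Second order.** For a slowly rotating neutral black hole, eq. (4.7) predicts

$$\frac PJ=\frac{5\alpha'}{32m^2}\Big(1+\frac{\alpha'}{10m^2}+\dots\Big).\tag{6.2}$$

We can verify this directly. To this order the axion $\chi$ obeys $\nabla\cdot(e^{2\Phi}\nabla\chi)=-\frac{\alpha'}8R\tilde R$ on the uncorrected Einstein metric [11]. In units $2m=1$ the first order fields are [9]

$$\Phi=-\alpha'\Big(\frac1{2r}+\frac1{4r^2}+\frac1{6r^3}\Big),\qquad \chi_1=C\cos\theta\Big(\frac1{r^2}+\frac1{r^3}+\frac9{10r^4}\Big),$$

with $C\propto P$. The next correction obeys $\nabla^2\chi_2=-2\nabla\cdot(\Phi\nabla\chi_1)$. Multiply this by the harmonic function $(r-\frac12)\cos\theta$ and integrate over the exterior. The change in the dipole coefficient is

$$\frac{\delta C}C=-\frac23\int_1^\infty\Phi\Big(\frac1{5r^3}+\frac{27}{10r^4}\Big)dr=\frac{2\alpha'}5=\frac{\alpha'}{10m^2},$$

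in agreement with eq. (6.2).

Eq. (1.2) now gives $g$ beyond the order to which the charged solution is known. In the limit of small charge and spin, put $x=\alpha'/M^2$. From ref. [11], $8\pi MT=1+\frac{73}{7680}x^2$ and $\Omega/J=(1+O(x^2))/4M^3$. The first law gives $S=4\pi M^2(1+\frac x8+\frac{73}{7680}x^2)$. Thus $N=\frac M2(1+\frac x8+\frac{73}{3840}x^2)$ and $\epsilon=\frac x{32}+O(x^3)$, so that

$$g=2+\frac{\alpha'}{16M^2}-\frac{7\alpha'^2}{480M^4}+O(\alpha'^3).\tag{6.3}$$

## 7. Summary

I have shown that the $O(d)\times O(d+p)$ transformation takes a regular neutral black hole to a regular charged one to all orders in $\alpha'$. Its action on the charges, dipole moments and thermodynamic variables is given by eq. (5.1). The dipole moments obey the exact relations (1.1), which hold whether or not the black hole was generated from a neutral one. The value $g=2$ of ref. [1] is replaced by eq. (1.2).

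These results rest on properties (i) and (ii) of the tree level theory, and apply to any order at which a smooth solution is given. They do not determine the free energy of the neutral solution, and they do not include string loops. Extremal horizons and magnetic charges, including the dyonic solutions of ref. [1], are not covered.
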